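\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\TT}{\mathsf{T}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\Pop}{\mathsf{Pop}}
\newcommand{\Orb}{\mathrm{Orb}}
\newcommand{\depth}{\mathrm{depth}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\pR}{\mathsf{R}}
\newcommand{\pW}{\mathsf{W}}
\newcommand{\pB}{\mathsf{B}}
\newcommand{\pN}{\mathsf{N}}
\newcommand{\pZ}{\mathsf{Z}}
\newcommand{\dfn}[1]{\emph{#1}}

\begin{document}

\title{Iterates of the Pop-Stack Operator on Ornamentation Lattices}
\author{Claude}
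\date{Autonomous unpublished manuscript}

\begin{abstract}
Ajran and Defant found the largest forward orbit size and the image of the pop-stack operator $\mathsf{Pop}$ on the ornamentation lattice of a rooted tree. For $k\geq 2$, they characterized the image of $\mathsf{Pop}^k$ only when the tree is a chain. We give a closed formula for all iterates of every ornamentation, and hence for the size of every forward orbit. We then determine, for each $k$, the complexity of recognizing the image of $\mathsf{Pop}^k$ on arbitrary rooted trees. There is an explicit criterion for $k=2$ and a polynomial-time algorithm for $k=3$. For every fixed $k\geq 4$, the problem is NP-complete, even if each node has at most two children.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\subsection{Ornamentation Lattices}
Let $\TT$ be a finite rooted tree, ordered so that the root is the maximum element. Put $\Delta(x)=\{y\in\TT:y\leq x\}$, and call $y$ a \dfn{descendant} of $x$ if $y<x$. For $y\leq x$, let $[y,x]$ be the set of nodes on the path from $y$ to $x$, and let $d(x,y)$ be the number of edges on this path. Half-open intervals omit the corresponding endpoint. The \dfn{depth} of a node is its distance from the root.

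An \dfn{ornamentation} $\de$ of $\TT$ assigns to each node $v$ a connected set $\de(v)$ with maximum element $v$, called an \dfn{ornament}, in such a way that any two ornaments are nested or disjoint. Under componentwise inclusion, the ornamentations form the \dfn{ornamentation lattice} $\OO(\TT)$. In its minimum element $\de_{\min}$, all ornaments are singletons. When $\TT$ is a chain, $\OO(\TT)$ is a Tamari lattice.

Defant and Sack \cite{DefantSack} introduced these lattices in their work on operahedra. The construction has since been extended to directed graphs by Abram, Bastidas, G\'elinas, Pilaud, and Sack \cite{ABGPS} and to pointed building sets by Sack \cite{Sack}. Bach, Cho, Lu, and Todorovic \cite{BCLT} studied the longest chains in $\OO(\TT)$.

\subsection{Pop-Stack Operators}
On a finite lattice, the \dfn{pop-stack operator} $\Pop$ sends an element $x$ to the meet of $x$ and all elements that $x$ covers. The \dfn{forward orbit} of $x$ is $\Orb_\Pop(x)=\{\Pop^k(x):k\geq0\}$. Much of the literature concerns the sizes of these orbits \cite{BDH,DefantMeeting,Ungar} and the image of the operator \cite{BDH,ChoiSun,Semidistrim,Hong}.

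Ajran and Defant \cite{AD} treated both questions for ornamentation lattices, extending results of Defant \cite{DefantMeeting} and Hong \cite{Hong} on Tamari lattices. For $|\TT|\geq2$, they proved that
\begin{equation}\label{eq:AD}
\max_{\de\in\OO(\TT)}|\Orb_\Pop(\de)|=\max_{C}\min_{v}\,(|\Delta(v)|+2\,\depth(v)-1),
\end{equation}
where $C$ ranges over the maximal chains of $\TT$ and $v$ ranges over the non-root nodes of $C$. They also characterized the image of $\Pop$. For the image of $\Pop^k$, they found necessary conditions. They showed that these conditions are sufficient on chains but not on general trees, even for $k=2$. To our knowledge, the image of $\Pop^k$ on general trees has not been determined for any $k\geq2$.

\subsection{Main Results}
The \dfn{level} of a node $y$ in an ornamentation $\de$ is
\[\ell_\de(y)=|\{v>y:y\in\de(v)\}|.\]
The levels determine $\de$ (Lemma~\ref{lem:levels}). As in \cite{AD}, a node $v$ \dfn{wraps} $u$ if $\de(v)$ is the smallest ornament properly containing $\de(u)$. We call $\de(u)$ \dfn{tethered} if some node $v$ wraps $u$ and $\de(v)\setminus\de(u)$ contains a descendant of $u$. Let $\alpha_\de(y)$ be the number of tethered ornaments that contain $y$.

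Our first theorem refines \eqref{eq:AD} by computing every orbit.

\begin{theorem}\label{thm:orbit}
Let $\de\in\OO(\TT)$ and $k,h\geq1$. A node $x$ has level at least $h$ in $\Pop^k(\de)$ if and only if there is a node $y\leq x$ such that
\[\alpha_\de\geq h\text{ on }[y,x]\quad\text{and}\quad\alpha_\de(y)+d(x,y)\geq h+k-1.\]
Consequently, if $\de\neq\de_{\min}$, then
\[|\Orb_\Pop(\de)|=2+\max\{\alpha_\de(y)+d(x,y):y\leq x\text{ and }\alpha_\de>0\text{ on }[y,x]\},\]
where $\max\emptyset=0$.
\end{theorem}

Both this formula and \eqref{eq:AD} extend to all directed trees (Corollary~\ref{cor:directed}). Our main result concerns the images of the iterates.

\begin{theorem}\label{thm:main}
Fix $k\geq1$, and consider the problem of deciding, for a given rooted tree $\TT$ and a given $\de\in\OO(\TT)$, whether $\de\in\Pop^k(\OO(\TT))$.
\begin{enumerate}[(i)]
\item If $k\leq3$, the problem can be solved in polynomial time.
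\item If $k\geq4$, the problem is NP-complete, even for trees in which every node has at most two children.
\end{enumerate}
\end{theorem}

The case $k=1$ is due to Ajran and Defant. For $k=2$, we give an explicit characterization (Theorem~\ref{thm:two}), and for $k=3$, we give an algorithm. Unless $\mathrm{P}=\mathrm{NP}$, part (ii) rules out an efficiently checkable characterization for any larger $k$. The bound on the number of children is then also optimal, since \cite[Theorem~5.4]{AD} gives such a characterization for chains.

\subsection{Outline}
Section~\ref{sec:basics} expresses $\Pop$ in terms of levels, and Section~\ref{sec:orbits} proves Theorem~\ref{thm:orbit}. Section~\ref{sec:lifts} reformulates membership in the image of $\Pop^k$. Sections~\ref{sec:two}, \ref{sec:three}, and~\ref{sec:hard} prove Theorem~\ref{thm:main} for $k=2$, $k=3$, and $k\geq4$, respectively.

\section{Basics}\label{sec:basics}

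We use two results of Ajran and Defant.

\begin{proposition}[{\cite[Lemmas~2.3 and~2.4, Theorem~1.2]{AD}}]\label{prop:AD}
Let $\de\in\OO(\TT)$.
\begin{enumerate}[(i)]
\item The ornament $\Pop(\de)(v)$ is obtained from $\de(v)$ by deleting each $\de(u)$ such that $v$ wraps $u$ and $\de(u)=\de(v)\cap\Delta(u)$.
\item Let $o_u=\de(v)$ if $v$ wraps $u$, and let $o_u=\TT$ if no node wraps $u$. Then $\de\in\Pop(\OO(\TT))$ if and only if $\de(u)\cap\Delta(c)\neq o_u\cap\Delta(c)$ for every node $u$ and every child $c$ of $u$ in $\de(u)$.
\end{enumerate}
\end{proposition}

A \dfn{level function} is a map $\ell\colon\TT\to\mathbb N_0$ that vanishes at the root and satisfies $\ell(c)\leq\ell(p)+1$ whenever $c$ is a child of $p$. On a chain, these are the classical area sequences of Dyck paths.

\begin{lemma}\label{lem:levels}
The map $\de\mapsto\ell_\de$ is a bijection from $\OO(\TT)$ to the set of level functions. Its inverse is given by
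\begin{equation}\label{eq:inverse}
\de(v)=\{y\leq v:\ell>\ell(v)\text{ on }[y,v)\}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\ell=\ell_\de$. The set $A(y)=\{v:y\in\de(v)\}$ is a chain of size $\ell(y)+1$ with minimum $y$. Let $c$ be a child of $p$. Since ornaments are connected, $A(c)\setminus\{c\}\subseteq A(p)$. Since the ornaments containing $p$ are nested, $A(c)\setminus\{c\}$ consists of the $\ell(c)$ highest elements of $A(p)$. Hence $\ell$ is a level function. As $v$ is the $(\ell(v)+1)$-th highest element of $A(v)$, walking down from $v$ gives \eqref{eq:inverse}.

Conversely, let $\ell$ be a level function, and define $\de$ by \eqref{eq:inverse}. Each $\de(v)$ is connected with maximum $v$. If $v<v'$ and $\de(v)$ meets $\de(v')$, then $v\in\de(v')$, so $\ell(v)>\ell(v')$ and $\de(v)\subseteq\de(v')$. Thus $\de\in\OO(\TT)$. For each $j<\ell(y)$, exactly one node $v$ with $\ell(v)=j$ satisfies $y\in\de(v)$, namely the lowest $v>y$ with $\ell(v)\leq j$. Therefore $\ell_\de=\ell$.
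\end{proof}

Fix a level function $\ell$. A non-root node is a \dfn{rise}, is \dfn{flat}, or is a \dfn{drop} according as its level is greater than, equal to, or less than that of its parent. A node is \dfn{heavy} if one of its children is a rise. It is a \dfn{peak} if its level is positive and exceeds the levels of all its children. Let $\ch_i(y)$ be the set of children of $y$ of level $\ell(y)-i$.

A \dfn{return} of a rise $c$ is a descendant $z$ of $c$ such that $\ell(z)=\ell(c)-1$ and $\ell\geq\ell(c)$ on $(z,c]$. Thus $c$ has a return exactly when $\ell$ has minimum $\ell(c)-1$ on some downward path from $c$. Borrowing the language of \cite{AD}, we call $\ell$ \dfn{hug-free} if every rise has a return.

By \eqref{eq:inverse}, a child $c$ of $u$ lies in $\de(u)$ if and only if it is a rise of $\ell_\de$. The two sets compared in Proposition~\ref{prop:AD}(ii) then consist of the nodes $z\leq c$ with $\min_{[z,c]}\ell_\de\geq\ell_\de(c)$ and with $\min_{[z,c]}\ell_\de\geq\ell_\de(c)-1$, respectively. Hence
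\begin{equation}\label{eq:image}
\de\in\Pop(\OO(\TT))\quad\Longleftrightarrow\quad\ell_\de\text{ is hug-free}.
\end{equation}

Peaks make sense for any function $\la\colon\TT\to\mathbb N_0$. Let $\Phi\la$ be the function obtained from $\la$ by subtracting $1$ at every peak. The next lemma builds on the observation in \cite[Lemma~5.2]{AD} that, after its first application, $\Pop$ deletes only singletons.

\begin{lemma}\label{lem:Phi}
We have $\ell_{\Pop(\de)}=\alpha_\de$ for all $\de\in\OO(\TT)$. If $\ell_\de$ is hug-free, then $\ell_{\Pop(\de)}=\Phi\ell_\de$.
\end{lemma}

\begin{proof}
Let $y=u_0<u_1<\cdots<u_j$ be the nodes whose ornaments contain $y$, so that $j=\ell_\de(y)$ and $u_{i+1}$ wraps $u_i$. By Proposition~\ref{prop:AD}(i), we have $y\in\Pop(\de)(u_{i+1})$ if and only if $\de(u_i)$ is tethered. Since $\de(u_j)$ is not tethered, the first claim follows.

Suppose $\ell_\de$ is hug-free and $i<j$. A flat child of $u_i$ lies in $\de(u_{i+1})\setminus\de(u_i)$, and so does a return of any child of $u_i$ that is a rise. A child that is a drop does not lie in $\de(u_{i+1})$. Hence $\de(u_i)$ is tethered if and only if $u_i$ is not a peak. For $i\geq1$, the node $u_i$ is heavy, so it is not a peak. Therefore $\alpha_\de(y)$ is $j-1$ if $y$ is a peak and is $j$ otherwise.
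\end{proof}

\section{Forward Orbit Sizes}\label{sec:orbits}

\begin{lemma}\label{lem:iterate}
Let $\la\colon\TT\to\mathbb N_0$, $m\geq0$, and $h\geq1$. Then $\Phi^m\la(x)\geq h$ if and only if there is a node $y\leq x$ such that $\la\geq h$ on $[y,x]$ and $\la(y)+d(x,y)\geq h+m$.
\end{lemma}

\begin{proof}
The case $m=0$ is clear. By induction, it suffices to show that a suitable node exists for $(\Phi\la,m)$ if and only if one exists for $(\la,m+1)$.

Suppose $y$ is suitable for $(\Phi\la,m)$. If $y$ is a peak of $\la$, then $y$ is suitable for $(\la,m+1)$. Otherwise, $y$ has a child $c$ with $\la(c)\geq\la(y)$, and $c$ is suitable.

Now suppose $y$ is suitable for $(\la,m+1)$. Every node of $(y,x]$ has a child with $\la\geq h$, so $\Phi\la\geq h$ on $(y,x]$. If $\la(y)>h$, then $y$ is suitable for $(\Phi\la,m)$. If $\la(y)=h$, then $d(x,y)\geq m+1$, and the parent of $y$ is suitable.
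\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:orbit}]
By \eqref{eq:image} and Lemma~\ref{lem:Phi}, the level function of $\Pop^k(\de)$ is $\Phi^{k-1}\alpha_\de$. Lemma~\ref{lem:iterate} gives the first claim. Let $M$ be the maximum in the second claim. Taking $h=1$ shows that $\Pop^k(\de)\neq\de_{\min}$ exactly when $0\leq k\leq M$. Since $\Pop$ strictly lowers every element other than $\de_{\min}$, the orbit has $M+2$ elements.
\end{proof}

\begin{remark}
The upper bound in \eqref{eq:AD} follows quickly. We may assume $\alpha_\de\neq0$. Let $y$ attain the maximum in Theorem~\ref{thm:orbit}, and put $j=\alpha_\de(y)$ and $e=\depth(y)$, so the orbit has size at most $j+e+1$. Take a maximal chain $v_0>v_1>\cdots$ through $y$, and let $1\leq i\leq e$. For $i\leq h\leq j$, the highest node $c$ with $\alpha_\de\geq h$ on $[y,c]$ is a rise of $\alpha_\de$ in $[y,v_i]$. It has a return of level $h-1$ in $\Delta(v_i)\setminus[y,v_i]$. Hence $|\Delta(v_i)|\geq(e-i+1)+(j-i+1)$, that is, $j+e+1\leq|\Delta(v_i)|+2i-1$. For $i>e$, the same inequality follows from $j\leq e$.
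\end{remark}

Now let $D$ be an arbitrary orientation of a tree with at least one edge. For each vertex $v$, the vertices with a directed path to $v$ form a tree $D_v$ rooted at $v$. An ornamentation of $D$ assigns to each $v$ a connected set $\de(v)\subseteq D_v$ containing $v$, so that $u\in\de(v)$ implies $\de(u)\subseteq\de(v)$. These form a lattice $\OO(D)$ whose meets are componentwise intersections \cite{ABGPS}.

\begin{corollary}\label{cor:directed}
For $\de\in\OO(D)$, we have $|\Orb_\Pop(\de)|=\max_v|\Orb_\Pop(\de|_{D_v})|$. The largest forward orbit size on $\OO(D)$ is the largest value of \eqref{eq:AD} over the trees $D_v$ with at least two nodes.
\end{corollary}

\begin{proof}
Suppose $\de'<\de$, and choose $w$ so that $\de$ and $\de'$ differ at $w$ but nowhere else in $D_w$. Replacing $\de(w)$ by $\de'(w)$ in $\de$ gives an ornamentation, so a cover relation changes only one ornament (see also \cite{Sack}). Replacing $\de(w)$ by a smaller connected set $o\ni w$ gives an ornamentation exactly when $\de(u)\subseteq o$ for all $u\in o\setminus\{w\}$. This condition involves only $\de|_{D_w}$. Hence restriction to each $D_v$ commutes with $\Pop$, which proves the first claim. The second follows because each ornamentation of $D_v$ extends to $D$ by singletons.
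\end{proof}

\section{Lifts}\label{sec:lifts}

Fix $\de\in\OO(\TT)$ and $m\geq1$, and write $\ell=\ell_\de$. An \dfn{$m$-lift} is a hug-free level function $\la$ with $\Phi^m\la=\ell$. From now on, the terminology of Section~\ref{sec:basics} refers to $\ell$ unless we add a prefix, as in ``$\la$-return.'' We write $r=\la-\ell$. A \dfn{new rise} is a $\la$-rise that is not a rise.

The following statement is immediate from \eqref{eq:image} and Lemmas~\ref{lem:levels}, \ref{lem:Phi}, and~\ref{lem:iterate}.

\begin{proposition}\label{prop:lift}
We have $\de\in\Pop^{m+1}(\OO(\TT))$ if and only if an $m$-lift exists. A function $\la\colon\TT\to\mathbb N_0$ satisfies $\Phi^m\la=\ell$ if and only if the following hold for every node $x$.
\begin{enumerate}
\item[(U)] If $y\leq x$ and $\la>\ell(x)$ on $[y,x]$, then $\la(y)+d(x,y)\leq\ell(x)+m$.
\item[(L)] If $\ell(x)\geq1$, then some $y\leq x$ satisfies $\la\geq\ell(x)$ on $[y,x]$ and $\la(y)+d(x,y)\geq\ell(x)+m$.
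\end{enumerate}
\end{proposition}

A node $y$ as in (L) is a \dfn{witness} for $x$. When $\la\geq\ell$, it suffices to check (L) at peaks, because a witness for a child of level at least $\ell(x)$ is also a witness for $x$.

A rise $c$ of level $a+1\geq2$ is \dfn{critical} if all of its returns are peaks. In this case, every descendant $z$ of $c$ with $\ell(z)=a$ and $\ell\geq a$ on $[z,c]$ is a peak, since the first node of level $a$ on that path is a peak and must be its last node. For a critical rise $c$ and $i\in\{1,2\}$, let
\[E_i(c)=\{z<c:\ell(z)=a-i\text{ and }\ell\geq a\text{ on }(z,c]\}.\]

\begin{lemma}\label{lem:lifts}
Let $\la$ be a level function with $\Phi^m\la=\ell$.
\begin{enumerate}[(i)]
\item We have $0\leq r\leq m$. If $r(x)\geq1$, then $\la(c)\leq\ell(x)+m-1$ for every child $c$ of $x$.
\item The function $r$ vanishes at rises and at heavy nodes. In particular, every rise is a $\la$-rise.
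\item Every noncritical rise of level at least $2$ has a $\la$-return.
\item If $\la$ has the smallest sum among all $m$-lifts, then every new rise $y$ satisfies $1\leq r(y)<m$.
\end{enumerate}
\end{lemma}

\begin{proof}
\textit{(i)} This follows from the definition of $\Phi$ and from (U).

\textit{(ii)} Let $c$ be a rise with parent $p$ and witness $y$. Then $\la>\ell(p)$ on $[y,c]$, and $\la(y)+d(p,y)>\ell(p)+m$. By (U), we have $\la(p)=\ell(p)$. Hence $\la(c)\leq\ell(p)+1=\ell(c)$.

\textit{(iii)} Let the rise $c$ have a return $x$ of level $a\geq1$ that is not a peak. Let $y$ be a witness for a child of $x$ of level at least $a$. Then $\la\geq a$ on $[y,c]$ and $\la(y)+d(x,y)>a+m$. By (U), the minimum of $\la$ on $[y,c]$ equals $a$.

\textit{(iv)} Clearly $r(y)\geq1$. Suppose $r(y)=m$, and let $p$ be the parent of $y$. By (i), $y$ is a $\la$-peak, so a $\la$-return of $y$ is a child $z$ with $\la(z)=\la(p)$. Lower $\la(y)$ by $1$ to obtain a level function $\la'$. Its rises are the $\la$-rises other than $y$. A downward path from one of these rises that contains $y$ also contains $p$, so its minimum is unchanged. Thus $\la'$ is hug-free. The node $y$ is not a $\la'$-peak, because of $z$, and $p$ is a peak of neither function. Hence $\Phi\la'=\Phi\la$, contradicting minimality.
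\end{proof}

\section{The Image of $\Pop^2$}\label{sec:two}

Call a node \dfn{mobile} if it is a drop and is not heavy. Let $\QQ$ be the family consisting of
\begin{itemize}
\item the set of mobile nodes in $\{u\}\cup\ch_1(u)$, for each peak $u$;
\item the set of mobile nodes in $E_1(c)$, for each critical rise $c$.
\end{itemize}
This family can be computed in polynomial time, so the next theorem proves Theorem~\ref{thm:main} for $k=2$.

\begin{theorem}\label{thm:two}
We have $\de\in\Pop^2(\OO(\TT))$ if and only if $\emptyset\notin\QQ$ and every rise of level $1$ has a descendant $z$ of level $0$ such that $\{z\}\notin\QQ$.
\end{theorem}

\begin{proof}
Suppose a $1$-lift exists. By Lemma~\ref{lem:lifts}(iv), there is one with no new rises; call it $\la$, and let $X=\{y:r(y)=1\}$. If a flat node belonged to $X$, then by Lemma~\ref{lem:lifts}(i) its parent would not, and it would be a new rise. Together with Lemma~\ref{lem:lifts}(ii), this shows that all nodes of $X$ are mobile.

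By (L), the set $X$ meets $\{u\}\cup\ch_1(u)$ for every peak $u$. Let $c$ be a critical rise of level $a+1$ with $\la$-return $z$, so that $\ell\geq a$ on $(z,c]$. If $z\in X$, then $z\in E_1(c)$. Otherwise, $z$ is a peak of level $a$, and $X$ meets $\ch_1(z)\subseteq E_1(c)$. Thus $X$ meets every member of $\QQ$. Finally, a $\la$-return $z$ of a rise of level $1$ has level $0$ and is not in $X$, so $\{z\}\notin\QQ$.

Conversely, assume the stated conditions. For each rise $c$ of level $1$ that has no heavy descendant of level $0$, choose a descendant $z_c$ as in the statement. The subtrees $\Delta(c)$ of these rises are pairwise disjoint. A member of $\QQ$ that contains $z_c$ lies in $\Delta(c)$, because the peak or rise defining it is joined to the parent of $z_c$ by a path of positive level. Hence the set $X$ of mobile nodes other than the nodes $z_c$ meets every member of $\QQ$.

Obtain $\la$ from $\ell$ by adding $1$ on $X$. This is a level function with the same rises as $\ell$. Every child of a node $x\in X$ has $\la\leq\ell(x)$, which gives (U). Condition (L) holds at peaks by the choice of $X$. Each critical rise $c$ has a $\la$-return because $X$ meets $E_1(c)$. Each rise $c$ of level $1$ has one because $\la$ vanishes at $z_c$ or at a heavy descendant. The other rises are covered by Lemma~\ref{lem:lifts}(iii). Thus $\la$ is a $1$-lift.
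\end{proof}

\section{The Image of $\Pop^3$}\label{sec:three}

In this section, $m=2$. We first reduce the search for a lift to the choice of at most one node for each rise. We then show that these choices can be made by dynamic programming with polynomially many states.

\subsection{Plans}
The \dfn{plateau} of a node $x$ is the set of $y\leq x$ such that $\ell$ is constant on $[y,x]$. The \dfn{base} of a rise is the union of the plateaus of its returns. Every drop is a return of exactly one rise, so the bases are pairwise disjoint.

A \dfn{plan} is a pair $(J,K)$. The set $J$ consists of one node from the base of each rise of level $1$. The set $K$ consists of non-peak nodes, each lying in $E_1(c)$ for some critical rise $c$. We will arrange that $r=0$ on $J$ and $r=1$ on $K$, so that these nodes supply $\la$-returns.

Given $\la$, call a node $y$ \dfn{backed} if $r(y)\geq1$ and some child of $y$ has $\la=\ell(y)+1$. A plan determines five predicates, defined recursively from the leaves upward. Informally, $\pR$, $\pW$, $\pB$, $\pN$, and $\pZ$ say that $y$ can have $r\geq1$, can have $r=2$, can be backed, can be a new rise, and can have $r=0$, respectively.
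\begin{itemize}
\item $\pR(y)$: the node $y$ is not heavy, $y\notin J$, and every node of $\ch_0(y)$ satisfies $\pZ$.
\item $\pW(y)$: we have $\pR(y)$ and $y\notin K$.
\item $\pB(y)$: we have $\pR(y)$, and either some node of $\ch_0(y)$ satisfies both $\pZ$ and $\pR$, or some node of $\ch_1(y)$ satisfies $\pW$.
\item $\pN(y)$: we have $\pR(y)$ and at least one of the following.
\begin{enumerate}
\item[(N1)] The set $\ch_0(y)$ is nonempty.
\item[(N2)] Some $s\in\ch_1(y)$ satisfies $\pB$.
\item[(N3)] Some $c\in\ch_1(y)$ satisfies $\pW$, and there is a node $s\neq c$ that is either a non-peak node of $\ch_1(y)$ satisfying $\pR$ or a node of $\ch_2(y)$ satisfying $\pW$.
\end{enumerate}
\item $\pZ(y)$: all of the following hold.
\begin{enumerate}
\item[(Z1)] Every node of $\ch_0(y)$ satisfies $\pZ$ or $\pN$.
\item[(Z2)] Every peak in $\ch_1(y)$ satisfies $\pB$.
\item[(Z3)] If $y$ is a peak, then some node of $\ch_1(y)$ satisfies $\pB$.
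\end{enumerate}
\end{itemize}
No predicate appears negated in these definitions. Every peak satisfies $\pR$, and by induction every node of level $0$ satisfies $\pZ$.

A critical rise $c$ is \dfn{free} if some node of $E_1(c)$ satisfies $\pB$ or some node of $E_2(c)$ satisfies $\pW$. The plan is \dfn{successful} if
\begin{enumerate}
\item[(P1)] every rise satisfies $\pZ$, every drop satisfies $\pZ$ or $\pR$, and every node of $K$ satisfies $\pR$;
\item[(P2)] every critical rise $c$ is free or satisfies $K\cap E_1(c)\neq\emptyset$.
\end{enumerate}

\begin{lemma}\label{lem:toplan}
If a $2$-lift exists, then a successful plan exists.
\end{lemma}

\begin{proof}
Take a $2$-lift $\la$ of smallest sum. By Lemma~\ref{lem:lifts}(iv), every new rise has $r=1$. Form $J$ by choosing a $\la$-return of each rise of level $1$. This node lies in the base of the rise, since a downward path can leave that base only from a heavy node of level $0$, where $\la$ already vanishes. Let $K$ consist of all nodes in the sets $E_1(c)$ that have $r=1$ and are neither peaks nor backed.

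We first note the following fact.
\begin{equation}\label{eq:peak}
\text{If $y$ is a peak and $r(y)\leq1$, then some $c\in\ch_1(y)$ has $r(c)=2$ or is backed.}
\end{equation}
Indeed, $y$ is not its own witness. Let $c$ be the child of $y$ on the path to a witness. If $c$ is the witness, then $c\in\ch_1(y)$ and $r(c)=2$. Otherwise, $c$ and one of its children have $\la\geq\ell(y)$, and Lemma~\ref{lem:lifts}(i) shows that $c$ lies in $\ch_1(y)$ and is backed.

We now prove five claims by induction from the leaves upward.

\smallskip
(a) \emph{If $r(y)\geq1$, then $\pR(y)$. If $r(y)=2$ or $y$ is backed, then $\pW(y)$.}
The node $y$ is neither heavy nor in $J$. By (U) at $y$, each flat child has $r\leq1$ and is not backed, so it satisfies $\pZ$ by (e). The second assertion follows from the definition of $K$.

\smallskip
(b) \emph{If $y$ is backed, then $\pB(y)$.}
A child with $\la=\ell(y)+1$ is either flat with $r=1$ or in $\ch_1(y)$ with $r=2$. Apply (a) to $y$ and to this child.

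\smallskip
(c) \emph{If $y$ is a peak and $r(y)\leq1$, then $\pB(y)$.}
This follows from \eqref{eq:peak} and (a).

\smallskip
(d) \emph{If $y$ is a new rise, then $\pN(y)$.}
We have $r(y)=1$, so $\pR(y)$ holds. Suppose (N1) and (N2) fail. By (b), no node of $\ch_1(y)$ is backed. The node $y$ has a $\la$-return $s$, so it has children. They are all drops, so $y$ is a peak. By \eqref{eq:peak}, some $c\in\ch_1(y)$ has $r(c)=2$ and hence satisfies $\pW$. If $s$ were not a child of $y$, then the child of $y$ above $s$ would be a backed node of $\ch_1(y)$, by Lemma~\ref{lem:lifts}(i). So $s$ is a child with $\la(s)=\ell(y)$, and $s\neq c$. Either $s\in\ch_2(y)$ and $r(s)=2$, or $s\in\ch_1(y)$ and $r(s)=1$. In the latter case, $s$ is not a peak, by (c). Thus (N3) holds by (a).

\smallskip
(e) \emph{If $r(y)\leq1$ and $y$ is not backed, then $\pZ(y)$.}
No $c\in\ch_1(y)$ has $r(c)=2$, since otherwise $y$ would be backed or $c$ would be a new rise with $r=2$. Hence (Z2) follows from (c), and (Z3) follows from \eqref{eq:peak} and (b). If $r(y)=1$, then (Z1) follows from (a). If $r(y)=0$, then each flat child has $r=0$ or is a new rise, so (Z1) follows from (e) and (d) for the children.

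\smallskip
Condition (P1) now follows from (a), (e), and Lemma~\ref{lem:lifts}(ii). For (P2), let $c$ be a critical rise of level $a+1$ with $\la$-return $z$. If $\ell\geq a$ on $[z,c]$, then $z$ is a peak with $r(z)=0$, and (Z3) at $z$ shows that $c$ is free. Otherwise, let $w$ be the highest node of $[z,c]$ of level less than $a$. Since $\la(w)\geq a$, there are three cases.
\begin{itemize}
\item If $w\in E_2(c)$, then $r(w)=2$, so $c$ is free by (a).
\item If $w\in E_1(c)$ and $w\neq z$, then the next node on the path has $\la=a$ by Lemma~\ref{lem:lifts}(i). So $w$ is backed, and $c$ is free by (b).
\item If $w=z\in E_1(c)$, then $r(w)=1$. Either $w\in K$, or $c$ is free by (b) or (c).\qedhere
\end{itemize}
\end{proof}

\begin{lemma}\label{lem:fromplan}
If a successful plan exists, then a $2$-lift exists.
\end{lemma}

\begin{proof}
We define $r$ from the root downward and declare each node \dfn{active} or \dfn{passive}. The rules ensure that passive nodes satisfy $\pZ$, that nodes with $r\geq1$ satisfy $\pR$, and that active nodes have $r\geq1$. Below, $p$ is the parent of $y$.
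\begin{enumerate}[(1)]
\item The root and the rises are passive, with $r=0$.
\item Suppose $y$ is flat and $r(p)=0$. If $\pZ(y)$ holds, then $y$ is passive with $r(y)=0$. Otherwise, $\pN(y)$ holds by (Z1), and $y$ is active with $r(y)=1$. In the latter case, if $\ch_0(y)=\emptyset$, fix a node $s$ as in (N2) or (N3) and call it the \dfn{spare} of $y$.
\item Suppose $y$ is flat and $r(p)\geq1$. Then $\pR(p)$ gives $\pZ(y)$, and $y$ is passive. Set $r(y)=1$ if $p$ is a drop and $\pR(y)$ holds, and set $r(y)=0$ otherwise.
\item Suppose $y$ is a drop. If $\pR(y)$ fails, then $y$ is passive with $r(y)=0$. Otherwise, $y$ is active. Set $r(y)=1$ if $y\in K$, or if $y\in\ch_1(p)$ and either $p$ is passive or $y$ is the spare of $p$. In the remaining cases, set $r(y)=2$.
\end{enumerate}
Put $\la=\ell+r$. Heavy nodes have $r=0$, and a node of $\ch_1(p)$ has $r=2$ only when $r(p)\geq1$. Hence $\la$ is a level function whose rises are the rises of $\ell$ and the active flat nodes. Rules (3) and (4) also show that
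\begin{equation}\label{eq:backed}
\text{every drop satisfying $\pB$ is backed.}
\end{equation}

To check (U), let $r(x)\geq1$ and $h=\ell(x)$. Since $x$ is not heavy, its children have $\la\leq h+1$. It remains to show that if a child $y$ has $\la(y)=h+1$, then the children of $y$ have $\la\leq h$. If $y$ is a drop, this is the bound just proved, applied to $y$. If $y$ is flat, then it is passive and not heavy. Its flat children have $r=0$ by (3), and the nodes of $\ch_1(y)$ have $r\leq1$ by (4), as required.

To check (L), let $x$ be a peak. It has a witness if $r(x)=2$, if it is backed, or if some node of $\ch_1(x)$ is backed. If $x$ is passive, use (Z3) and \eqref{eq:backed}. If $x$ is active and flat, then either its spare comes from (N2) and is backed, or the node $c$ in (N3) has $r(c)=2$, so that $x$ is backed. Finally, suppose $x$ is a drop with $r(x)=1$. Since $x\notin K$, either (Z2) applies at its parent or $x$ is a spare from (N2). In both cases $\pB(x)$ holds, so $x$ is backed.

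It remains to find $\la$-returns. For an active flat node, a flat child or the spare is a $\la$-return. The rises of level $1$ have $\la$-returns because $r=0$ on $J$. Let $c$ be a critical rise of level $a+1$. By (P1), (P2), \eqref{eq:backed}, and rule (4), some node of $E_1(c)$ is backed or has $r=1$, or some node of $E_2(c)$ has $r=2$. Each case gives a downward path from $c$ on which $\la$ has minimum $a$. The other rises are covered by Lemma~\ref{lem:lifts}(iii).
\end{proof}

\subsection{Finding a Successful Plan}
Let $c$ be a rise of level $b$. Its \dfn{section} $S(c)$ is the set of $y\leq c$ with $\ell\geq b$ on $[y,c]$. An \dfn{input} of $c$ is a node of level $b-1$ or $b-2$ whose parent lies in $S(c)$. The inputs of level $b-1$ are the returns of $c$.

A plan gives each input a \dfn{value}. A return has value $2$ if it satisfies $\pB$, value $1$ if it satisfies $\pR$ but not $\pB$, and value $0$ otherwise. An input of level $b-2$ has value $1$ if it satisfies $\pW$ and value $0$ otherwise. The \dfn{state} of $c$ is the vector of these values. If $b=1$, the state is determined by the node of $J$ in the base of $c$.

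A \dfn{successor} of $c$ is a rise $c'\in S(c)$ of level $b+1$. Every rise of level at least $2$ is a successor of exactly one rise. The \dfn{move} at $c'$ is $K\cap E_1(c')$ if $c'$ is critical, and it is $\emptyset$ otherwise.

If $c'$ is critical, then the parent of a node of $E_1(c')$ lies in the section or the base of $c'$. Distinct rises of the same level have disjoint sections and bases. Thus each node of $K$ belongs to exactly one move, which is identified by the position of its parent. In particular, no return of $c$ whose parent is in the plateau of $c$ belongs to $K$, so the state of $c$ determines $\pZ(c)$. It also determines whether a critical successor $c'$ is free, since $E_1(c')$ and $E_2(c')$ consist of inputs of $c$.

We next describe how states are updated. Fix a successor $c'$ of $c$. The \dfn{adjusted value} of an input of $c$ is $0$ if the input belongs to the move at $c'$, and it is its value otherwise. For a return $x$ of $c'$, let $D(x)$ be the union of the sets $\ch_1(y)\cup\ch_2(y)$ over $y$ in the plateau of $x$. For any other input $x$ of $c'$, let $D(x)=\{x\}$. The sets $D(x)$ are pairwise disjoint sets of inputs of $c$. The value of $x$ as an input of $c'$ is a weakly increasing function of the adjusted values on $D(x)$, as the following cases show.
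\begin{itemize}
\item If $x$ is not a return of $c'$, its value is $1$ exactly when its adjusted value is positive.
\item If $x$ is a return and a peak, its value is $2$ when some node of $\ch_1(x)$ has positive adjusted value, and it is $1$ otherwise.
\item If $x$ is a return and not a peak, then $c'$ is not critical, so the move is empty. The truth values of $\pR,\pB,\pN,\pZ$ throughout the plateau of $x$ are then weakly increasing functions of the values on $D(x)$.
\end{itemize}

Given a state of $c$, call a move at $c'$ \dfn{legal} if it meets two requirements. First, it consists of one non-peak node of $E_1(c')$ of value $1$ if $c'$ is critical and not free, and it is empty otherwise. Second, every return of $c'$ satisfies $\pZ$ or $\pR$. Both requirements can be checked from the state of $c$. Recursively, call a state of $c$ \dfn{winning} if it makes $\pZ(c)$ true and each successor of $c$ admits a legal move leading to a winning state.

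\begin{lemma}\label{lem:winning}
A successful plan exists if and only if, for each rise of level $1$, some choice of a node in its base gives a winning state.
\end{lemma}

\begin{proof}
Take a successful plan with $K$ minimal. Deleting nodes from $K$ cannot make a true predicate false. Hence the move at a critical rise is empty if the rise is free, and it is a singleton otherwise. By (P1), all moves are legal and all states are winning.

Conversely, form $J$ from the given choices. Choose legal moves leading to winning states, in increasing order of level, and let $K$ be their union. By induction on the level, the states of the plan $(J,K)$ are the chosen states. Every drop is a return of some rise, so (P1) and (P2) hold.
\end{proof}

A rise can have many inputs, so we must bound the number of states that can be reached. For two states $s,t$ of the same rise, let
\[p(s,t)=|\{\text{inputs }z:s(z)>t(z)\}|+|\{\text{returns }z:s(z)=0,\ t(z)=1\}|.\]

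\begin{lemma}\label{lem:states}
Let $c_1,\ldots,c_b$ be rises such that $c_1$ has level $1$ and each $c_{i+1}$ is a successor of $c_i$. If two sequences of legal moves lead from the same state of $c_1$ to states $s$ and $t$ of $c_b$, then
\[\min\{p(s,t),p(t,s)\}\leq1.\]
\end{lemma}

\begin{proof}
The case $b=1$ is trivial. Assume the claim for $s$ and $t$, and extend the two sequences by legal moves at a successor $c'$ of $c_b$, reaching $s'$ and $t'$. Let $D$ be the union of the sets $D(x)$ over the inputs $x$ of $c'$. Let $\tilde s$ and $\tilde t$ be the adjusted values. Let $q$ and $q^*$ count the nodes of $D$ with $\tilde s>\tilde t$ and with $\tilde t>\tilde s$, respectively.

We first show that $p(s',t')\leq q$. It suffices to find a node with $\tilde s>\tilde t$ in $D(x)$ for each $x$ counted by $p(s',t')$. If $s'(x)>t'(x)$, such a node exists by monotonicity. Suppose instead that $x$ is a return with $s'(x)=0$ and $t'(x)=1$. Then $x$ is not a peak, is not heavy, and is not in $J$. In the first sequence, $\pR(x)$ fails, so some flat child $y$ of $x$ fails $\pZ$. Legality gives $\pZ(x)$, hence $\pN(y)$, hence $\pR(y)$. In the second sequence, $\pR(x)$ gives $\pZ(y)$, so the failure of $\pB(x)$ forces $\pR(y)$ to fail. The monotonicity of $\pR(y)$ now provides the desired node. By symmetry, $p(t',s')\leq q^*$.

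It remains to show that $\min\{q,q^*\}\leq1$. By symmetry, assume $p(s,t)\leq1$. A node with $\tilde s>\tilde t$ either has $s>t$ or belongs to the move of the second sequence. So $q\leq1$ unless that move is nonempty and some input has $s>t$. In this remaining case, $p(s,t)\leq1$ implies that no return of $c_b$ has $s=0$ and $t=1$. Moreover, $c'$ is critical and is not free in the second sequence, so $t\leq1$ on $E_1(c')$ and $t=0$ on $E_2(c')$. Since $D\subseteq E_1(c')\cup E_2(c')$, we get $t\leq s$ on $D$. Therefore $\tilde t>\tilde s$ can hold on $D$ only at the move of the first sequence, and $q^*\leq1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} for $k=3$]
Let $n=|\TT|$. Fix a rise of level $1$ and a node in its base, and consider the states of a rise $c$ that can be reached from this choice by legal moves. Suppose two of them have the same sum. By Lemma~\ref{lem:states}, one exceeds the other in at most one coordinate. Since all values lie in $\{0,1,2\}$, they differ in at most three coordinates. Thus there are $O(n^3)$ reachable states with each sum, and $O(n^4)$ in all.

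There are at most $n$ initial choices, at most $n$ rises, and at most $n$ legal moves at each step. We can therefore list all reachable states in increasing order of level, and then decide which are winning in decreasing order of level, in polynomial time. By Proposition~\ref{prop:lift} and Lemmas~\ref{lem:toplan}, \ref{lem:fromplan}, and~\ref{lem:winning}, this decides whether $\de\in\Pop^3(\OO(\TT))$.
\end{proof}

\section{The Image of $\Pop^k$ for $k\geq4$}\label{sec:hard}

Fix $m=k-1\geq3$. The problem in Theorem~\ref{thm:main} is in NP, since a preimage can be checked using Proposition~\ref{prop:AD}(i). We reduce from \textsc{Set Cover}, which is NP-complete \cite{Karp}. An instance consists of sets $X_1,\ldots,X_n\subseteq[q]=\{1,\ldots,q\}$ and an integer $t\in[n]$. The question is whether there is a set $I\subseteq[n]$ with $|I|=t$ and $\bigcup_{i\in I}X_i=[q]$.

\subsection{The Construction}
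Let $N=n+q$ and $H=2N+m+1$. We call the indices $j\in[N]$ \dfn{rows} and put $h_j=H-2j$, so that $h_j\geq m+1$. Row $t+e$ represents the element $e\in[q]$. The other $n$ rows are \dfn{blank}.

We build a tree with a level function $\ell$. Start with a path $v_0>v_1>\cdots>v_H$, the \dfn{stem}, where $\ell(v_a)=a$. Continue it downward by a path of nodes of level $H$, the \dfn{hub}. Each hub node carries exactly one of the following attachments:
\begin{itemize}
\item for each $a\in\{0,\ldots,H-1\}$ not of the form $h_j+1$, a leaf $z_a$ of level $\max\{a-m,0\}$;
\item for each $i\in[n]$, the $i$-th \dfn{wire}, described below;
\item at the last hub node, a path with levels $H-1,\ldots,H-m$, called the \dfn{tail}.
\end{itemize}

The $i$-th wire consists of \dfn{blocks} $(i,1),\ldots,(i,N)$. With $h=h_j$, block $(i,j)$ is given by the first three columns of the following table. The last two columns will be used to construct a lift.
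\[
\begin{array}{c|c|c||c|c}
\text{node}&\text{parent}&\ell&\la\text{ (shut)}&\la\text{ (open)}\\\hline
x&\text{see below}&h&h&h+1\text{ or }h+2\\
u&x&h&h+1&h\\
s&u&h-m&h&h\\
y_1&u&h-1&h+1&h+1\\
y_p\ (2\leq p\leq m-1)&y_{p-1}&h-p&h+1&h+1\\\hline
f&x&h+1-m&h&h+1\\
g&f&h-m&h&h
\end{array}
\]
The nodes $f$ and $g$ are present exactly when $j=t+e$ for some $e\in X_i$. The parent of $x$ is a hub node if $j=1$, and it is the node $y_1$ of block $(i,j-1)$ otherwise. Finally, attach a leaf of level $h_N-m$ to the node $y_1$ of block $(i,N)$.

Below the stem, $\ell$ weakly decreases along downward paths, so it is a level function. The tree has polynomial size, and each node has at most two children. By Lemma~\ref{lem:levels} and Proposition~\ref{prop:lift}, the next two lemmas complete the proof of Theorem~\ref{thm:main}.

\subsection{Covers and Lifts}

\begin{lemma}
If the instance has a cover $I$ of size $t$, then an $m$-lift exists.
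\end{lemma}

\begin{proof}
Choose a bijection $\tau$ from $[n]$ to the blank rows with $\tau(I)=[t]$. On block $(i,j)$, use the shut column if $j<\tau(i)$ and the open column otherwise. In the open column, take $\la(x)=h_j+1$ if $j=\tau(i)$ and $\la(x)=h_j+2$ if $j>\tau(i)$. Give the final leaf of each wire the value $h_N$. Let $\la=\ell$ on the stem, let $\la=H$ on the hub and tail, and let $\la(z_a)=a$. This is a level function.

Condition (L) holds with the following witnesses. Each leaf of positive level is its own witness. The end of the tail serves the stem, hub, and tail. Within a block, $y_{m-1}$ serves $x$, $u$, and all $y_p$, while $g$ serves $f$.

Condition (U) is immediate at leaves, on the tail, and wherever $\la=\ell$. For each remaining node $w$, we list the nodes $z\leq w$ with $\la>\ell(w)$ on $[z,w]$.
\begin{itemize}
\item If $w=x$ in an open block, they are $x$ and, if present, $f$. Here $\la(z)+d(w,z)\leq h+2$.
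\item If $w=f$, they are $f$ and $g$. Here $\la(z)+d(w,z)\leq h+1=\ell(f)+m$.
\item If $w=u$ in a shut block or $w=y_p$, they include the nodes of $[y_{m-1},w]$, on which the largest value of $\la(z)+d(w,z)$ is $\ell(w)+m$. The only other possibility is that $w=y_1$ and $z$ is its child outside the block, with $\la(z)=h$. Then $\la(z)+1\leq\ell(y_1)+m$.
\end{itemize}
Thus $\Phi^m\la=\ell$.

The only $\la$-rise in a shut block is $u$, and $s$ is a $\la$-return of it. The only $\la$-rise in an open block is $y_1$, and its child outside the block is a $\la$-return. The remaining $\la$-rises are the nodes $v_{a+1}$. If $a$ is not of the form $h_j+1$, then $z_a$ is a $\la$-return of $v_{a+1}$. If $a=h_j+1$ and $j$ is blank, use the node $x$ of block $(\tau^{-1}(j),j)$. If $a=h_j+1$ and $j=t+e$, use the node $f$ of block $(i,j)$, where $i\in I$ and $e\in X_i$. Hence $\la$ is hug-free.
\end{proof}

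\begin{lemma}
If an $m$-lift exists, then the instance has a cover of size $t$.
\end{lemma}

\begin{proof}
Let $\la$ be an $m$-lift. By (U) and (L), every leaf of positive level has $\la=\ell+m$. Suppose $w_0>\cdots>w_p$ is a path ending at a leaf, and each of $w_1,\ldots,w_{p-1}$ has only one child. Then $\la\geq\la(w_p)$ on this path. Indeed, if $i$ were the largest index with $\la(w_i)<\la(w_p)$, then $w_{i+1}$ would be a $\la$-rise with no $\la$-return.

It follows that $\la\geq H$ on the hub and tail. Now consider a block in row $j$, and put $h=h_j$. Since $m\geq3$, the node $y_{m-1}$ is a leaf, so $\la(y_{m-1})=h+1$. Hence $\la\geq h+1$ on all nodes $y_p$, and $\la\geq h$ on the whole block. As $d(x,y_{m-1})=m$, condition (U) at $x$ forces
\begin{equation}\label{eq:valley}
\la(x)=h\quad\text{or}\quad\la(u)=h.
\end{equation}

Call the block \dfn{open} if $\la(x)>h$. In that case $\la(u)=h$, so $y_1$ is a $\la$-rise with $\la(y_1)=h+1$. None of the nodes $y_p$ is a $\la$-return of $y_1$. If $j<N$, the node $x$ of the next block must therefore have $\la\geq h=h_{j+1}+2$. Thus all blocks below an open block are open, and a block with $\la(x)=h_j+1$ must be the first open block of its wire.

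For each row $j$, the node $v_{h_j+2}$ is a $\la$-rise by Lemma~\ref{lem:lifts}(ii), and it has a $\la$-return $z$ with $\la(z)=h_j+1$. The lower bounds above exclude the hub, the tail, and the blocks in earlier rows, and $z$ is clearly not in the stem. The leaves $z_a$ are excluded because $\la(z_a)=a$ for $a>m$ and $\la(z_a)\leq m$ otherwise. By \eqref{eq:valley}, the node $z$ is neither a node $u$ of row $j$ nor a descendant of one. Hence $z$ is one of the nodes $x,f,g$ of a block in row $j$, and this block is open.

If $j$ is blank, then $z=x$, so $j$ is the first open row of some wire. There are $n$ blank rows and $n$ wires. It follows that every wire has a first open row, and that this defines a bijection from the wires to the blank rows. Let $I$ index the $t$ wires whose first open row is at most $t$. The other wires have no open block in rows $1,\ldots,t+q$.

Finally, let $e\in[q]$ and $j=t+e$. The $\la$-return $z$ lies in an open block $(i,j)$, so $i\in I$. This is not the first open block of its wire, so $z\neq x$. Therefore the block contains $f$ and $g$, which means that $e\in X_i$. Hence $I$ is a cover.
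\end{proof}

\begin{thebibliography}{99}

\bibitem{ABGPS}
A. Abram, J. Bastidas, F. G\'elinas, V. Pilaud, and A. Sack. Ornamentation lattices and intreeval hypergraphic lattices. \emph{Preprint}: arXiv:2508.01606.

\bibitem{AD}
K. Ajran and C. Defant. The pop-stack operator on ornamentation lattices. \emph{Preprint}: arXiv:2501.10311.

\bibitem{BCLT}
M.-C. Bach, H. Cho, X. Lu, and L. Todorovic. Chains of maximum length in ornamentation lattices. \emph{Preprint}: arXiv:2611.39188.

\bibitem{BDH}
E. Barnard, C. Defant, and E. J. Hanson. Pop-stack operators for torsion classes and Cambrian lattices. \emph{Preprint}: arXiv:2312.03959.

\bibitem{ChoiSun}
Y. Choi and N. Sun. The image of the Pop operator on various lattices. \emph{Adv. Appl. Math.}, {\bf 154} (2024).

\bibitem{DefantMeeting}
C. Defant. Meeting covered elements in $\nu$-Tamari lattices. \emph{Adv. Appl. Math.}, {\bf 134} (2022).

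\bibitem{DefantSack}
C. Defant and A. Sack. Operahedron lattices. \emph{Preprint}: arXiv:2402.12717.

\bibitem{Semidistrim}
C. Defant and N. Williams. Semidistrim lattices. \emph{Forum Math. Sigma}, {\bf 11} (2023).

\bibitem{Hong}
L. Hong. The pop-stack-sorting operator on Tamari lattices. \emph{Adv. Appl. Math.}, {\bf 139} (2022).

\bibitem{Karp}
R. M. Karp. Reducibility among combinatorial problems. In \emph{Complexity of Computer Computations}, Plenum Press (1972), 85--103.

\bibitem{Sack}
A. Sack. Lattices from pointed building sets: generalized ornamentation lattices. \emph{Preprint}: arXiv:2602.06004.

\bibitem{Ungar}
P. Ungar. $2N$ noncollinear points determine at least $2N$ directions. \emph{J. Combin. Theory Ser. A}, {\bf 33} (1982), 343--347.

\end{thebibliography}
\end{document}
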